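\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CCone}{\mathrm{D_{cc}^{\rightarrow}}}
\newcommand{\NADTP}{\mathrm{NADT^{\oplus}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\eps}{\varepsilon}

\title{One-Way Communication Complexity of Partial XOR Functions:\\
Thresholds for the Number of Undefined Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a partial Boolean function on $n$ bits and let $F(x,y)=f(x\oplus y)$. When $f$ is total, the one-way communication complexity $t=\CCone(F)$ coincides with the non-adaptive parity decision tree complexity $\NADTP(f)$. Podolskii and Sluch (2024) proved that this remains true when $f$ has up to about $2^{n-t}/\sqrt{n-t}$ undefined inputs.

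We prove the equality for every $f$ with fewer than $3\cdot 2^{n-t}$ undefined inputs. This is optimal up to a factor of $7/6$: for all $3\le t\le n-3$ the equality fails for some function with $\frac72\cdot 2^{n-t}$ undefined inputs.

We also find the exact constant at which the difference between the two measures becomes unbounded. With at most $(4-\eps)2^{n-t}$ undefined inputs it is $O(\eps^{-1/2})$, whereas with $(4+\eps)2^{n-t}$ undefined inputs it can be $\Omega(\eps\sqrt n)$.

The main step is an additive theorem: if $H\subseteq\F_2^n$ has $2^k$ elements and $|H+H|\le 3|H|$, then $H+H$ contains a subspace of dimension $k$.
\end{abstract}

\section{Introduction}

In a one-way protocol for a function $F(x,y)$, Alice holds $x$ and sends a single message to Bob, who holds $y$ and must announce the value. The least sufficient message length is denoted $\CCone(F)$. For an XOR function $F(x,y)=f(x\oplus y)$ there is a natural kind of protocol. If $f$ is determined by $p$ fixed parities of its input, Alice sends these parities of $x$. The least such $p$ is the non-adaptive parity decision tree complexity $\NADTP(f)$, so $\CCone(F)\le\NADTP(f)$.

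For total $f$ no protocol does better, by results of Montanaro and Osborne~\cite{MO} and Gopalan et al.~\cite{GOSSW}. This is an exact lifting theorem for the XOR gadget. Related lifting theorems were proved by Hatami, Hosseini and Lovett~\cite{HHL} for two-way protocols, and by Mande, Sanyal and Sherif~\cite{MSS} for one-way protocols with the inner product gadget.

Podolskii and Sluch~\cite{PS} showed that for partial $f$ the answer depends on the number of undefined inputs. Their main theorem says that $\CCone(F)=t$ implies $\NADTP(f)=t$ if this number is less than
\[
\binom{n-t+1}{\lfloor (n-t)/2\rfloor-1}=\Theta\!\left(\frac{2^{n-t}}{\sqrt{n-t}}\right).
\]
For $t=2$ they obtained the bound $2^{n-3}$. They also showed that no restriction is needed for $t=1$ and for $t\ge n-2$, and they used covering codes to construct functions with $\CCone(F)<\NADTP(f)$. We know of no later improvement of these bounds on the number of undefined inputs.

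\paragraph*{Our results.}
Let $\tau(n,t)$ be the least number of undefined inputs of an $n$-bit function with $\CCone(F)=t<\NADTP(f)$, and let $\tau(n,t)=\infty$ if there is no such function. We show that
\[
3\cdot 2^{n-t}\ \le\ \tau(n,t)\ \le\ \tfrac72\cdot 2^{n-t}.
\]
The lower bound holds for all $n$ and $t$ (Theorem~\ref{thm:main}), and the upper bound holds for all $3\le t\le n-3$ (Theorem~\ref{thm:sep}). For $t=2$ the lower bound says that the measures agree as soon as $f$ is defined on more than a quarter of the cube. For $t\ge3$ and $n-t\in\{3,4\}$ we show that the upper bound is the exact value (Theorem~\ref{thm:extreme}).

Next we ask how many undefined inputs are needed before the measures can be far apart, and here we obtain the sharp constant. If there are at most $(4-\eps)2^{n-t}$ of them, then $\NADTP(f)\le t+O(\eps^{-1/2})$ (Theorem~\ref{thm:bounded}). With $(4+\eps)2^{n-t}$ of them the difference can be of order $\eps\sqrt{\min(t,n-t)}$ (Theorem~\ref{thm:unbounded}).

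Two questions remain open. We do not determine the exact constant between $3$ and $7/2$ when $n-t\ge5$. We also do not know whether any separation exists for $t=2$.

The proof in~\cite{PS} studies the connectivity of a graph defined by the protocol and uses Harper's isoperimetric inequality. We use Kneser's theorem to reduce the problem to finding a subspace in the sumset of a set of small doubling. The hardest case is to show that a set of density $1/4$, whose sumset has density at most $3/4$, has a subspace of codimension $2$ in its sumset. The closest earlier result is the theorem of Davydov and Tombak~\cite{DT} and Bruen and Wehlau~\cite{BW} that a sum-free set of density more than $1/4$ misses a subspace of codimension $2$. Our argument rests on an inequality of Even-Zohar~\cite{EZ} and on two known devices. One is the passage from $H$ to $H\cup(H+e)$ and $H\cap(H+e)$, that is, the Dyson transform (see~\cite{TV}, and Katz and Koester~\cite{KK}). The other is to show that the popular sums form a subspace, as in Fournier~\cite{Fournier}.

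Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:framework} contains the reduction. Section~\ref{sec:equality} proves the equality of the measures and Section~\ref{sec:bounded} bounds their difference. The separations are in Section~\ref{sec:sep} and the exact values are in Section~\ref{sec:extreme}. Two proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boolean cube}

We identify $\{0,1\}^n$ with $\F_2^n$ and write $X+Y=\{x+y: x\in X,\ y\in Y\}$. The \emph{span} $\langle X\rangle$ of a non-empty set $X$ always means its affine span, the smallest coset of a subspace that contains $X$. The \emph{density} of $X$ in a coset $C$ is $|X\cap C|/|C|$. A \emph{half} of a coset of $W$ is a coset of a hyperplane of $W$ contained in it. We often use that a subspace together with one of its other cosets is again a subspace.

Let $X\subseteq x+W$ have density $a$. For a linear functional $\gamma$ on $W$ put $\widehat X(\gamma)=\mathbb E_{w\in W}\,1_X(x+w)(-1)^{\gamma(w)}$, and let $\bias(X)=\max_{\gamma\ne0}|\widehat X(\gamma)|$. The densities of $X$ in the two halves given by $\gamma\neq0$ are $a\pm\widehat X(\gamma)$. Hence the largest density of $X$ in a half is $a+\bias(X)$.

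The next lemma is standard; see~\cite{Sanders} for a stronger form of its second part.

\begin{lemma}\label{lem:basic}
Let $X$ and $Y$ be subsets of cosets of $W$, with densities $a$ and $b$.
\begin{enumerate}
\item If $a+b>1$, then $X+Y$ is a whole coset of $W$.
\item If $a\ge1/2$, then $X+X$ contains a subspace of codimension at most $1$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the pigeonhole principle, and it gives the second when $a>1/2$. If $a=1/2$, the indicator of $X$ is not constant, so $\bias(X)>0$. Then $X$ has density more than $1/2$ in some half, and the first part applies there.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $X\subseteq x+W$, $Y\subseteq y+W$ and $Z\subseteq x+y+W$ have positive densities $a,b,z$, and suppose that $(X+Y)\cap Z=\varnothing$. Then
\begin{equation}\label{eq:fourier}
a^2bz\le\bias(X)^2(1-b)(1-z),
\end{equation}
and the same holds with the roles of the sets permuted. If moreover $a<1/2\le a+b$ and $X$ has density at most $1/2$ in every half of $x+W$, then
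\begin{equation}\label{eq:half}
z\le1-4a^2.
\end{equation}
\end{lemma}

\begin{proof}
No three elements of $X$, $Y$, $Z$ respectively sum to zero, so $abz+\sum_{\gamma\ne0}\widehat X(\gamma)\widehat Y(\gamma)\widehat Z(\gamma)=0$. By Cauchy--Schwarz and Parseval, $abz\le\bias(X)\sqrt{b(1-b)z(1-z)}$, which is~\eqref{eq:fourier}.

For the second statement put $\delta=1/2-a$. Then $\bias(X)\le\delta\le b$, so~\eqref{eq:fourier} gives $a^2z\le\delta(1-\delta)(1-z)=(1/4-a^2)(1-z)$. This rearranges to~\eqref{eq:half}.
\end{proof}

\subsection{Sumset inequalities}

\begin{theorem}[Kneser; see {\cite[Theorem 5.5]{TV}}]\label{thm:kneser}
Let $X,Y\subseteq\F_2^n$ be non-empty and let $K=\{v: X+Y+v=X+Y\}$. Then $|X+Y|\ge|X|+|Y|-|K|$.
\end{theorem}

Even-Zohar determined how large the span of a set with a given doubling constant can be. We need three instances of his formula.

\begin{theorem}[{\cite[Theorem 2]{EZ}}]\label{thm:span}
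Let $X\subseteq\F_2^n$ be non-empty.
\begin{enumerate}
\item If $|X+X|<\frac{13}{6}|X|$, then $|\langle X\rangle|\le\frac87|X+X|$.
\item If $|X+X|\le3|X|$, then $|\langle X\rangle|\le6|X|$.
\item If $|X+X|\le4|X|$, then $|\langle X\rangle|\le18|X|$.
\end{enumerate}
\end{theorem}

\begin{definition}
For $m\ge1$ and $-1\le i\le m+1$ let $v_i=2^{-m}\sum_{0\le j\le i}\binom mj$. On $(0,1]$, let $\phi_m$ be the piecewise linear function through the points $(v_i,v_{i+1})$, $-1\le i\le m$. Put $\phi_m(0)=0$.
\end{definition}

The slopes $\binom m{i+1}/\binom mi$ decrease, so $\phi_m$ is non-decreasing and concave on $[0,1]$.

\begin{theorem}[{\cite[Theorem 1]{EZ}}]\label{thm:ez}
Suppose that $X$ spans a coset of $W$ and has density more than $(m+3)/2^{m+2}$ in it. Let $Y$ be a subset of a coset of $W$, of density $a$. Then $X+Y$ has density at least $\phi_m(a)$ in its coset.
\end{theorem}

In~\cite{EZ} the parameter is $m+1$, and the density of $X$ is also assumed to be at most $(m+2)/2^{m+1}$. This assumption can be dropped: multiply all the sets by $\F_2^N$ for a large $N$, and replace $X$ by a spanning subset of exactly that density. We use the following cases.
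\[
\begin{array}{c|c|l}
m&\text{density of $X$ exceeds}&v_0,v_1,\dots,v_m\\ \hline
1&1/2&1/2,\ 1\\
3&3/16&1/8,\ 1/2,\ 7/8,\ 1\\
4&7/64&1/16,\ 5/16,\ 11/16,\ 15/16,\ 1\\
5&1/16&1/32,\ 6/32,\ 16/32,\ 26/32,\ 31/32,\ 1
\end{array}
\]

\subsection{Communication complexity and decision trees}

From now on $f\colon\F_2^n\to\{0,1,\perp\}$ is a partial function, $u=|f^{-1}(\perp)|$ is its number of undefined inputs, and $F(x,y)=f(x+y)$.

The number $\CCone(F)$ is the least $t$ for which there are functions $h\colon\F_2^n\to\{0,1\}^t$ and $\psi$ with $\psi(h(x),y)=F(x,y)$ whenever $F(x,y)\ne\perp$. The number $\NADTP(f)$ is the least $p$ for which there are a linear map $\pi\colon\F_2^n\to\F_2^p$ and a function $l$ with $l(\pi(x))=f(x)$ whenever $f(x)\ne\perp$. Both numbers are $0$ if $f$ omits one of the values $0,1$.

\section{Additive framework}\label{sec:framework}

\begin{definition}
Let $D_f=\F_2^n\setminus\bigl(f^{-1}(0)+f^{-1}(1)\bigr)$. A set $H$ is a \emph{clique} for $f$ if $H+H\subseteq D_f$.
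\end{definition}

The following lemma restates the descriptions of the two measures by good shifts and by cosets from~\cite[Section 3]{PS}.

\begin{lemma}\label{lem:dictionary}
We have $\CCone(F)\le t$ if and only if $\F_2^n$ can be covered by $2^t$ cliques. Also, $\NADTP(f)$ is the least codimension of a subspace contained in $D_f$.
\end{lemma}

\begin{proof}
A function $h$ extends to a protocol exactly when there are no $x,x',y$ such that $h(x)=h(x')$, $f(x+y)=0$ and $f(x'+y)=1$. For given $x,x'$ such a $y$ exists exactly when $x+x'\notin D_f$. So $h$ is valid if and only if all its fibres are cliques. Likewise, a linear map $\pi$ determines $f$ if and only if its kernel is contained in $D_f$.
\end{proof}

The next lemma turns a gap between the measures into a set of small doubling.

\begin{lemma}\label{lem:reduction}
Suppose that $\CCone(F)=t$, $\NADTP(f)=t+\Delta$ with $\Delta\ge1$, and $u=c\,2^{n-t}$. Then for some $k$ with $\Delta\le k\le n-t$ there is a set $H$ in a vector space over $\F_2$ such that
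\[
|H|=2^k,\qquad |H+H|\le c\,2^k+1,
\]
and every subspace contained in $H+H$ has dimension at most $k-\Delta$.
\end{lemma}

\begin{proof}
The function $f$ takes both values. Let $K=\{v:D_f+v=D_f\}$. Theorem~\ref{thm:kneser} applied to $f^{-1}(0)$ and $f^{-1}(1)$ gives $|D_f|\le u+|K|$. Since $0\in D_f$, we have $K\subseteq D_f$, so $k=n-t-\dim K$ is at least $\Delta$ by Lemma~\ref{lem:dictionary}.

Some clique has at least $2^{n-t}$ elements, so its image in $\F_2^n/K$ has at least $2^k$ elements. Let $H$ consist of $2^k$ of them. Then $H+H\subseteq D_f/K$, and $|D_f/K|\le u/|K|+1=c\,2^k+1$. A subspace of dimension $d$ in $H+H$ lifts to a subspace of dimension $d+\dim K$ in $D_f$. Hence $d\le k-\Delta$.
\end{proof}

\section{Equality between $\CCone(F)$ and $\NADTP(f)$}\label{sec:equality}

This section proves our main result.

\begin{theorem}\label{thm:main}
If $\CCone(F)=t$ and $f$ has fewer than $3\cdot2^{n-t}$ undefined inputs, then $\NADTP(f)=t$.
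\end{theorem}

It is a consequence of the following statement.

\begin{theorem}\label{thm:three}
If $H\subseteq\F_2^n$, $|H|=2^k$ and $|H+H|\le3\cdot2^k$, then $H+H$ contains a subspace of dimension $k$.
\end{theorem}

Almost all the work is in the case where the span of $H$ has dimension $k+2$.

\begin{proposition}\label{prop:quarter}
Let $G$ be a finite vector space over $\F_2$ and let $\mu$ denote density in $G$. If $\mu(H)=1/4$ and $\mu(H+H)\le3/4$, then $H+H$ contains a subspace of codimension $2$.
\end{proposition}

Until the end of the proof of the proposition we assume that $H$ is a counterexample. Put $D=H+H$ and $S=G\setminus D$, so that $\mu(S)\ge1/4$. Two facts are immediate, the first from Lemma~\ref{lem:basic}.
\begin{enumerate}
\item[(P1)] $H$ has density at most $1/2$ in every coset of codimension $2$.
\item[(P2)] If $D$ contains a subspace of codimension $3$, then it contains no other coset of that subspace.
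\end{enumerate}

The plan is to study the function $\beta(e)=\mu\bigl(H\cap(H+e)\bigr)$, whose mean is $1/16$. We show that it takes no value in the interval $(1/16,5/32]$. This gap forces the vectors with $\beta(e)>1/16$ to form a subspace, and $H$ then turns out to be too concentrated on the cosets of that subspace. We begin by showing that no hyperplane splits $H$ very unevenly.

\begin{lemma}\label{lem:balance}
The density of $H$ in every half of $G$ lies in $[1/8,3/8]$.
\end{lemma}

\begin{proof}
The densities in two complementary halves sum to $1/2$. So suppose that $H$ has density $a>3/8$ in a coset of a hyperplane $L$. By Lemma~\ref{lem:basic} we have $a<1/2$. Apply~\eqref{eq:half} to the two parts of $H$, which is possible by (P1). It shows that $S$ has density at most $1-4a^2<7/16$ in $G\setminus L$. Hence $S_0=S\cap L$ has density more than $1/16$ in $L$.

If $0\notin\langle S_0\rangle$, then some linear functional on $L$ equals $1$ on $S_0$, and its kernel is a subspace of codimension $2$ in $G$ contained in $D$. So $W=\langle S_0\rangle$ is a subspace of $L$. Take a coset of $W$ in which the part $X$ of $H$ has density more than $3/8$. The set $X+S_0$ lies in the same coset and is disjoint from $X$. By Theorem~\ref{thm:ez} its density is at least $\phi_5(3/8)=11/16$. This is impossible, since $3/8+11/16>1$.
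\end{proof}

For $e\in G$ define
\[
A=H\cup(H+e),\qquad B=H\cap(H+e),\qquad Z=S\cap(S+e).
\]
These sets are invariant under translation by $e$, and $\mu(A)=1/2-\beta(e)$. We have $A+B=H+B\subseteq D$ and $A+A=D\cup(D+e)$. Therefore
\begin{equation}\label{eq:inclusions}
A+B\subseteq D\cap(D+e),\qquad (A+Z)\cap A=\varnothing .
\end{equation}
When the cosets of a subspace $W$ have been numbered, $H_i$ and $A_i$ denote the parts of $H$ and $A$ in the $i$-th coset, and $h_i$ and $a_i$ denote their densities there.

\begin{lemma}\label{lem:expansion}
If $1/16<\beta(e)\le5/32$, then $\mu(A+B)>5/8$.
\end{lemma}

\begin{proof}
Note that $\mu(A)\ge11/32$. The span of $B$ is a coset of a subspace $W$ that contains $e$. Let $d$ be the codimension of $W$, and give the coset $\langle B\rangle$ the number $0$. The density of $B$ in it is $b=2^d\beta(e)>2^{d-4}$, so $d\le3$. We have
\[
a_0\ge h_0\ge b,\qquad a_i=2h_i\quad(i\ne0).
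\]
The sets $A_i+B$ lie in distinct cosets. So whenever $b>(m+3)/2^{m+2}$, Theorem~\ref{thm:ez} gives
\[
2^d\mu(A+B)\ge\sum_i\phi_m(a_i).
\]

\textbf{Case $d=0$.} Here $\mu(A+B)\ge\phi_5(11/32)=21/32$.

\textbf{Case $d=1$.} Here $b>1/8$ and we take $m=4$. We have $a_0+a_1\ge11/16$, and $a_0,a_1\ge1/8$ by Lemma~\ref{lem:balance}. By monotonicity and concavity,
\[
2\mu(A+B)\ge\phi_4(1/8)+\phi_4(9/16)=\frac{13}{32}+\frac{41}{48}=\frac{121}{96}>\frac54 .
\]

\textbf{Case $d=2$.} Here $b>1/4$ and we take $m=3$. By (P1), $1/4<h_0\le1/2$. Any two cosets of $W$ form a half of $G$, so $h_0+h_i\le3/4$ for $i\ne0$ by Lemma~\ref{lem:balance}. Put $M=3/2-2h_0\in[1/2,1)$. Then $a_1,a_2,a_3$ lie in $[0,M]$ and sum to $M+1/2$. The vertices of this polytope are the permutations of $(M,1/2,0)$, so by concavity
\[
4\mu(A+B)\ge\phi_3(h_0)+\phi_3(3/2-2h_0)+\phi_3(1/2).
\]
The right-hand side is concave in $h_0$. It equals $5/2$ at $h_0=1/4$ and $21/8$ at $h_0=1/2$. So it exceeds $5/2$ for $1/4<h_0\le1/2$.

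\textbf{Case $d=3$.} Here $b>1/2$, so $A_0+B=W\subseteq D$. By (P2) and Lemma~\ref{lem:basic}, $a_i<1/2$ for all $i\ne0$. For those $i\ne0$ with $a_i>0$ we get $\phi_1(a_i)=1/2+a_i>2a_i$. Since $\sum_{i\ne0}a_i=2(2-h_0)\ge2$, it follows that $8\mu(A+B)>1+4=5$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is no $e$ with $1/16<\beta(e)\le5/32$.
\end{lemma}

\begin{proof}
Suppose there is one. Then $\mu(A)\ge11/32$, and by Lemma~\ref{lem:expansion} and~\eqref{eq:inclusions},
\[
\mu(Z)=1-2\mu(D)+\mu\bigl(D\cap(D+e)\bigr)>1-\tfrac32+\tfrac58=\tfrac18 .
\]
Write $\langle Z\rangle=s+W$. Then $e\in W$, and $W$ has codimension $d\le2$. In each case below we use that $A+Z$ is disjoint from $A$.

\textbf{Case $s\in W$.} Choose a coset with $a_i\ge11/32$. The set $A_i+Z$ lies in this coset and has density at least $\phi_4(11/32)\ge11/16$. This is impossible, since $11/32+11/16>1$.

\textbf{Case $s\notin W$ and $d=1$.} Now $Z$ has density more than $1/4$ in $s+W$. Number the cosets so that $a_1\le a_0$. Then $1/8\le a_1\le1/2$, by Lemma~\ref{lem:balance} and $\mu(A)\le1/2$. The set $A_1+Z$ lies in coset $0$, so $a_0\le1-\phi_3(a_1)=5/8-a_1$. This contradicts $a_0+a_1\ge11/16$.

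\textbf{Case $s\notin W$ and $d=2$.} Now $Z$ has density more than $1/2$ in $s+W$. Number the cosets so that translation by $s$ exchanges $0$ with $1$ and $2$ with $3$. If $i,j$ are exchanged and $a_i,a_j>0$, then $a_j\le1-\phi_1(a_i)$, which forces $a_i+a_j\le1/2$. Since $\sum a_i\ge11/8$, some $a_i$ is zero. By Lemma~\ref{lem:balance} only one is, say $a_1=0$. Then
\[
a_2+a_3\le1/2,\qquad a_0\ge7/8 .
\]
On the other hand $h_0+h_2+h_3=1$, and $h_0\le1/2$ by (P1). It follows that $h_0=h_2+h_3=1/2$, $A_2=H_2$ and $A_3=H_3$. Thus $H_2$ and $H_3$ are non-empty and invariant under translation by $e$, so they lie in $B$. We may assume $h_2\ge1/4$.

The set $H_0$ spans its coset. Otherwise it would be a coset of codimension $3$, and the sets $H_0+H_0$ and $H_0+H_2$ would contradict (P2). Now consider
\[
H_0+H_0,\qquad H_2+H_3,\qquad A_0+H_2,\qquad A_0+H_3 .
\]
These sets are contained in $D$ and lie in four different cosets of $W$. Their densities are at least $\phi_3(1/2)=7/8$, $h_2$, $1$ and $7/8$ respectively. If $h_2>1/4$, the sum exceeds $3$. If $h_2=1/4$, then $h_3=1/4$, so the last density is $1$ and the sum again exceeds $3$. This contradicts $\mu(D)\le3/4$.
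\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quarter}]
Let $P=\{e:\beta(e)>1/16\}$, so that $0\in P\subseteq D$. For $e,e'\in P$, Lemma~\ref{lem:gap} gives
\[
\beta(e+e')\ge\mu\bigl(H\cap(H+e)\cap(H+e')\bigr)\ge\beta(e)+\beta(e')-\tfrac14>\tfrac1{16}.
\]
Hence $P$ is a subspace, and $\mu(P)\le1/8$ because $H$ is a counterexample.

Let $\bar\beta$ be the mean of $\beta$ on $P$. The function $\beta$ has mean $1/16$ on $G$, vanishes on $S$, and is at most $1/16$ outside $P$. Therefore
\[
\mu(P)\bigl(\bar\beta-\tfrac1{16}\bigr)\ge\tfrac1{16}\mu(S)\ge\tfrac1{64}.
\]
As $\bar\beta\le1/4$, we get $\mu(P)\ge1/12$. So $\mu(P)=1/8$ and $\bar\beta\ge3/16$.

Let $h_0\ge\dots\ge h_7$ be the densities of $H$ in the cosets of $P$. Then $\sum h_i=2$ and $\sum h_i^2=8\bar\beta\ge3/2$, so $h_0\ge3/4$. By (P2) and Lemma~\ref{lem:basic}, $h_i\le1/4$ for $i\ne0$. But then $\sum h_i^2\le1+\frac14\cdot\frac54<\frac32$, a contradiction.
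\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Translate $H$ so that $0\in H$. By Theorem~\ref{thm:span} the subspace $G=\langle H\rangle$ has at most $6\cdot2^k$ elements, so its dimension is $k$, $k+1$ or $k+2$. In the first case $H=G$. In the second we use Lemma~\ref{lem:basic}, and in the third we use Proposition~\ref{prop:quarter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\NADTP(f)>t$. Lemma~\ref{lem:reduction} with $c<3$ gives a set $H$ of size $2^k$ with $|H+H|<3\cdot2^k+1$ and with no $k$-dimensional subspace in $H+H$. This contradicts Theorem~\ref{thm:three}.
\end{proof}

\section{Bounded difference between $\CCone(F)$ and $\NADTP(f)$}\label{sec:bounded}

Up to $4\cdot2^{n-t}$ undefined inputs, the two measures stay close in the following sense.

\begin{theorem}\label{thm:bounded}
Let $0<\eps\le1$. If $\CCone(F)=t$ and $f$ has at most $(4-\eps)2^{n-t}$ undefined inputs, then $\NADTP(f)\le t+O(\eps^{-1/2})$, with an absolute implied constant.
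\end{theorem}

Again the argument depends on the span of the set from Lemma~\ref{lem:reduction}. When the span is small, we repeatedly increase the density of the complement of the sumset. The non-uniformity of such complements was exploited earlier by Green~\cite{GreenAP}.

\begin{lemma}\label{lem:increment}
Let $X\subseteq x+W$ and $Y\subseteq y+W$ have densities $a,b$ with $a+b\ge1/2$. Suppose that $X+Y$ is disjoint from a set $Z\subseteq x+y+W$ of density $z>0$. Then $X+X$ or $Y+Y$ contains a subspace of codimension $O(z^{-1/2})$ in $W$.
\end{lemma}

\begin{proof}
Assume $a\ge b$, so that $a\ge1/4$. If $a\ge1/2$, or if $X$ has density more than $1/2$ in some half, then Lemma~\ref{lem:basic} gives a subspace of codimension at most $1$ and we stop.

Otherwise $b>0$, and~\eqref{eq:half} gives $z\le1-4a^2\le4(1/2-a)\le4b$. By~\eqref{eq:fourier} with the roles permuted, $\bias(Z)\ge z\sqrt{ab}\ge z^{3/2}/4$. So $Z$ has density at least $z+z^{3/2}/4$ in a coset $C$ of some hyperplane $W'$ of $W$. The two $W'$-cosets in $x+W$ can be matched with the two in $y+W$ so that each matched pair sums to $C$. In one of these pairs the densities of $X$ and $Y$ sum to at least $1/2$. We restrict the three sets to this pair and to $C$, and repeat.

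The density of $Z$ doubles within $\lceil4z^{-1/2}\rceil$ steps and never exceeds $1$. Summing a geometric series, we see that the process stops after $O(z^{-1/2})$ steps.
\end{proof}

When the span is large, the loss does not depend on $\eps$.

\begin{lemma}\label{lem:large-span}
If $|H|=2^k$, $|H+H|\le4\cdot2^k$ and $|\langle H\rangle|\ge2^{k+3}$, then $H+H$ contains a subspace of dimension at least $k-O(1)$.
\end{lemma}

This lemma is proved in Appendix~\ref{app:span}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\Delta=\NADTP(f)-t\ge1$, and take $k$ and $H$ from Lemma~\ref{lem:reduction}, with $0\in H$. If $2^k\le2/\eps$, then $\Delta\le k\le\log_2(2/\eps)$. Otherwise $|H+H|\le(4-\eps/2)2^k$. By Lemma~\ref{lem:basic} the dimension of $\langle H\rangle$ is at least $k+2$. If it equals $k+2$, then Lemma~\ref{lem:increment} with $X=Y=H$ and $z\ge\eps/8$ gives $\Delta=O(\eps^{-1/2})$. If it is larger, then Lemma~\ref{lem:large-span} gives $\Delta=O(1)$.
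\end{proof}

\section{Separations between $\CCone(F)$ and $\NADTP(f)$}\label{sec:sep}

We first show that the constant $3$ in Theorem~\ref{thm:main} cannot be raised above $7/2$. The construction of Podolskii and Sluch~\cite{PS} from the Hamming code of length $7$ gives a separation with $t=4$ and $28$ undefined inputs. Our example is essentially its quotient by the all-ones vector, padded with extra variables. Taking the quotient lets us reach $t=3$.

\begin{theorem}\label{thm:sep}
For all $3\le t\le n-3$ there is a function with exactly $\frac72\cdot2^{n-t}$ undefined inputs, $\CCone(F)=t$ and $\NADTP(f)=t+1$.
\end{theorem}

\begin{proof}
Let $H=\{0,e_1,\dots,e_6,e_1+\dots+e_6\}\subseteq\F_2^6$. The set $E=H+H$ consists of the $29$ vectors of weight $0,1,2,5$ or $6$. For $(x,y,z)\in\F_2^6\times\F_2^{t-3}\times\F_2^{n-t-3}$ put
\[
f(x,y,z)=\begin{cases}
1&\text{if $y=0$ and $x=0$},\\
\perp&\text{if $y=0$ and $x\in E\setminus\{0\}$},\\
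0&\text{otherwise}.
\end{cases}
\]
Then $u=28\cdot2^{n-t-3}$ and $D_f=E\times\{0\}\times\F_2^{n-t-3}$.

The set $E$ contains a subspace of dimension $2$. Suppose it contains a subspace $L$ of dimension $3$. The vectors of even weight in $L$ form a subspace $L_0$ of dimension at least $2$. Vectors of weights $2$ and $6$ sum to a vector of weight $4$, so all non-zero vectors of $L_0$ have weight $2$. Hence $L_0=\{0,e_i+e_j,e_j+e_l,e_i+e_l\}$ for some $i,j,l$. The other coset of $L_0$ in $L$ then contains two vectors whose weights are odd and differ by $2$. This is impossible in $E$. By Lemma~\ref{lem:dictionary}, $\NADTP(f)=t+1$.

Let $\pi\colon\F_2^6\to\F_2^3$ be a linear map that sends $e_1,\dots,e_6$ to six distinct non-zero vectors. It sends their sum to the seventh, so it is a bijection on $H$. Thus the $8$ translates of $H$ by elements of $\ker\pi$ cover $\F_2^6$, and $2^t$ translates of the clique $H\times\{0\}\times\F_2^{n-t-3}$ cover $\F_2^n$. So $\CCone(F)\le t$. A smaller value would contradict Theorem~\ref{thm:main}, because $u<3\cdot2^{n-t+1}$.
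\end{proof}

\begin{corollary}
For all $3\le t\le n-3$ we have $3\cdot2^{n-t}\le\tau(n,t)\le\frac72\cdot2^{n-t}$.
\end{corollary}

Next we show that the constant $4$ in Theorem~\ref{thm:bounded} is sharp.

\begin{theorem}\label{thm:unbounded}
There is an absolute constant $C$ such that the following holds. Let $0<\eps\le1$, let $\Delta\ge1$ be an integer, and let $\min(t,n-t)\ge C\Delta^2/\eps^2$. Then there is a function with at most $(4+\eps)2^{n-t}$ undefined inputs, $\CCone(F)=t$ and $\NADTP(f)\ge t+\Delta$.
\end{theorem}

The building blocks are Hamming balls, whose sumsets contain no large subspace. These are Ruzsa's niveau sets (see~\cite{GreenFF}), and they also underlie the separations in~\cite{PS}. Two opposite balls already cover most of a cube. We cover the remaining inputs with balls in other blocks of variables. Few inputs remain, so these further cliques can be small, and they add few undefined inputs.

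\begin{proof}
Put $k=n-t$ and $\ell=\lceil\log_2(1/\eps)\rceil$. Choose $g=2^r$ with $\Delta+2\le g<2(\Delta+2)$. For a large absolute integer constant $C_0$ let
\[
m_0=C_04^\ell g^2,\qquad m_i=g^2/2^i\quad(1\le i\le r),\qquad Y_i=\F_2^{m_i}.
\]
Let $E_i\subseteq Y_i$ be the set of vectors of weight at most $m_i-g$. By a \emph{ball} in $Y_i$ we mean a Hamming ball of radius $(m_i-g)/2$ with any centre. The sumset of a ball lies in $E_i$.

\emph{Covering the blocks.} Two opposite balls in $Y_0$ miss $g-1$ weight layers. So they cover all but a fraction $\lambda\le g/\sqrt{m_0}=2^{-\ell}C_0^{-1/2}$ of $Y_0$.

By the central limit theorem there is an absolute integer $c\ge3$ such that, for every $s\ge1$, a random vector of $\F_2^s$ has weight at most $(s-\sqrt s)/2$ with probability at least $2^{-c}$. For $i\ge1$ split the coordinates of $Y_i$ into $2^i$ groups of size $s=(g/2^i)^2$. This shows that a ball has density at least $1/T_i$, where $T_i=2^{c2^i}\ge64$. Choosing centres at random, we find $T_i^2$ balls that cover all but a fraction $e^{-T_i}\le T_i^{-6}=T_{i+1}^{-3}$ of $Y_i$. For $i=r$ we choose them to cover all of $Y_r$, which is possible since $|Y_r|=2^g\le T_r^2$.

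\emph{The function.} Write $\F_2^n=Y_0\oplus\dots\oplus Y_r\oplus U$. Put $d_0=k+2$ and $d_i=k-\ell-i$ for $i\ge1$. Since $\sum m_i=O(\Delta^2/\eps^2)$, we have $0\le d_i-m_i\le\dim U$ for all $i$ if $C$ is large enough. Let $U_i$ be the subspace generated by the first $d_i-m_i$ vectors of a fixed basis of $U$, and let $W_i=Y_i\oplus U_i$. Define
\[
D=\bigcup_{i=0}^r(E_i+U_i).
\]
Let $f$ be $1$ at $0$, undefined on $D\setminus\{0\}$, and $0$ elsewhere. Then $D_f=D$ and $u\le\sum_i2^{d_i}\le(4+\eps)2^k$.

\emph{Parity queries.} Let $L\subseteq D$ be a subspace. Its projection to $Y_0\oplus\dots\oplus Y_r$ is a subspace contained in $\bigcup E_i$, so it lies in a single $E_i$. A subspace of dimension $p$ contains a vector of weight at least $p$, so the projection has dimension at most $m_i-g$.

If the projection is non-zero, then $L$ is generated by its vectors with non-zero projection, and these lie in $W_i$. Hence $\dim L\le d_i-g$. If the projection is zero, then $L$ lies in the largest $U_j$, and $\dim L\le d_j-m_j\le d_j-g$. In both cases $\dim L\le k+2-g$, so $\NADTP(f)\ge t+\Delta$.

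\emph{Communication.} For an input $x$, let $i$ be the first index for which the $Y_i$-component of $x$ lies in a chosen ball. The points of $x+W_i$ whose $Y_i$-component lies in this ball form a clique containing $x$. We count the cliques that arise.

For $i=0$ there are $2\cdot2^{n-d_0}=2^{t-1}$ of them. For $i\ge1$ there are $2^{t+\ell+i}$ cosets of $W_i$, and the components in $Y_0,\dots,Y_{i-1}$ are constant on each. The fraction of cosets on which all these components are uncovered is at most $\lambda$ for $i=1$, and at most $\lambda T_i^{-3}$ for $i\ge2$. So the number of cliques with $i\ge1$ is at most
\[
\lambda\,2^{t+\ell}\Bigl(2T_1^2+\sum_{i\ge2}2^i/T_i\Bigr)=O\bigl(C_0^{-1/2}2^t\bigr).
\]
This is at most $2^{t-1}$ if $C_0$ is large enough, so $\CCone(F)\le t$. As before, Theorem~\ref{thm:main} excludes a smaller value.
\end{proof}

\section{Extreme Cases}\label{sec:extreme}

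By~\cite{PS}, $\tau(n,t)=\infty$ for $t=1$ and for $t\ge n-2$. For $t=2$, Theorem~\ref{thm:main} gives the following.

\begin{corollary}
If $\CCone(F)=2$ and $f$ is defined on more than $2^{n-2}$ inputs, then $\NADTP(f)=2$.
\end{corollary}

For the two largest values of $t$ that allow a separation, the functions of Theorem~\ref{thm:sep} are optimal. The proof is in Appendix~\ref{app:extreme}.

\begin{theorem}\label{thm:extreme}
For every $t\ge3$ we have $\tau(t+3,t)=28$ and $\tau(t+4,t)=56$.
\end{theorem}

\appendix

\section{Proofs for the Extreme Cases}\label{app:extreme}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
The upper bounds come from Theorem~\ref{thm:sep}. By Lemma~\ref{lem:reduction} it remains to prove the following: if $|H|=2^k$ with $1\le k\le4$ and $H+H$ contains no $k$-dimensional subspace, then $|H+H|\ge\frac72\cdot2^k+1$. We call a coset of a $2$-dimensional subspace a \emph{plane}.

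For $k\le2$ there is no such $H$. Indeed, the sumset of two distinct points is a subspace of dimension $1$, and that of three distinct points is a subspace of dimension $2$.

Let $k=3$. If $H$ contained a plane $\Pi$, then for $y\in H\setminus\Pi$ the set $(\Pi+\Pi)\cup(\Pi+y)$ would be a $3$-dimensional subspace in $H+H$. So the sums of distinct pairs are distinct, and $|H+H|=1+\binom82=29$.

Let $k=4$ and suppose that $|H+H|\le56$. There are $120$ pairs in $H$, so some $e\ne0$ is the sum of $q\ge3$ pairs, where $q\le8$. Let $A$ and $B$ be the images of $H$ and $H\cap(H+e)$ in the quotient by $\{0,e\}$. Then $B\subseteq A$, $|B|=q$ and $|A|=16-q$. As in~\eqref{eq:inclusions}, the preimage of $A+B$ lies in $H+H$. So $|A+B|\le28$, and $A+B$ contains no $3$-dimensional subspace.

Consider the pairs of distinct points of $A$ with at least one point in $B$. If their sums are all distinct, then
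\[
|A+B|=1+\binom q2+q(16-2q)\ge29
\]
for $3\le q\le8$, a contradiction. So two such pairs have the same sum, and they form a plane $\Pi\subseteq A$ that meets $B$. Then $A+B$ contains the subspace $\Pi+\Pi$, and hence no other coset of it. In particular $B\subseteq\Pi$, so $q\in\{3,4\}$. By Lemma~\ref{lem:basic}, every other translate of $\Pi$ contains at most one point of $A$. There are $12-q$ points in $A\setminus\Pi$, so $|A+B|\ge4+q(12-q)\ge31$, again a contradiction.
\end{proof}

\section{Sets with a Large Span}\label{app:span}

Here we prove Lemma~\ref{lem:large-span}. We use regularity to pass from doubling $4$ to doubling about $2$, as Eberhard, Green and Manners~\cite{EGM} do in the integers.

\begin{theorem}[{\cite[Theorem 2.1]{GreenReg}}]\label{thm:regularity}
For every $\theta\in(0,1/2)$ there is a number $R(\theta)$ with the following property. For every subset $H$ of a finite vector space $G$ over $\F_2$ there is a subspace $L$ of codimension at most $R(\theta)$ such that $\bias(H\cap C)\le\theta$ for all but at most a fraction $\theta$ of the cosets $C$ of $L$.
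\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:large-span}]
Put $N=2^k$ and $D=H+H$. We may assume that $G=\langle H\rangle$ is a subspace. By Theorem~\ref{thm:span}, $|G|\le18N$. Let $\eta=10^{-4}$ and take $L$ from Theorem~\ref{thm:regularity} with $\theta=\eta^2$. If $H$ has density more than $1/2$ in some coset of $L$, then $L\subseteq D$ and we are done. Assume that it does not.

Call a coset of $L$ \emph{good} if the part of $H$ in it has density at least $\eta$ and bias at most $\eta^2$. Let $A$ be the union of the good cosets. Then $|H\setminus A|\le(\eta+\eta^2)|G|\le0.01N$, and so $|A|\ge1.98N$. By~\eqref{eq:fourier}, $D$ contains all but a fraction at most $\eta$ of the sum of any two good cosets. Therefore
\begin{equation}\label{eq:cover}
|D\cap(A+A)|\ge(1-\eta)|A+A| .
\end{equation}
In particular $|A+A|\le4.01N<\frac{13}6|A|$.

Translate $H$ and $A$ so that $0\in A$, and let $W=\langle A\rangle$. By Theorem~\ref{thm:span}, $|W|\le\frac87|A+A|<8N$. Hence $|W|$ is $2N$ or $4N$. Let $H_0=H\cap W$, and let $H_1,\dots,H_r$ be the non-empty parts of $H$ in the other cosets of $W$, in decreasing order of size. We have $|H_0|\ge0.99N$. So the sets $H_0+H_i$ for $i\ge1$ are disjoint subsets of $D\setminus W$, each of size at least $0.99N$.

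Suppose that $|W|=4N$. Then $|A+A|\ge3.5N$, and $r\ge1$ because $|G|\ge8N$. By~\eqref{eq:cover}, $|D|\ge(1-\eta)\,3.5N+0.99N>4N$, which is false.

So $|W|=2N$, and $r\ge2$ because $|G|\ge8N$. By Lemma~\ref{lem:basic}, $A+A=W$, so $|D\cap W|\ge1.99N$. As $|D|\le4N$, this forces $r=2$ and $|H_0+H_1|\le1.02N$. Thus $H_0+H_1$ misses a set of density $z\ge0.49$ in its coset of $W$.

The density of $H_0$ in $W$ is $a=1/2-\delta$ with $0<\delta\le0.005$, and the density of $H_1$ in its coset is $b\ge\delta/2$. By~\eqref{eq:fourier},
\[
\bias(H_0)^2\ge a^2bz\ge0.06\,\delta>\delta^2 .
\]
So $H_0$ has density more than $1/2$ in a half of $W$. By Lemma~\ref{lem:basic}, $D$ contains a subspace of dimension $k$.
\end{proof}

\end{document}
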